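\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\conv}{conv}

\title{An Elementary Proof of the Conditional Dichotomy\\ for Boolean Ordered Promise CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Boolean Promise CSP is called Ordered if its constraints include $x\le y$, so that all of its polymorphisms are monotone. Brakensiek, Guruswami and Sandeep classified these problems under the Rich $2$-to-$1$ Conjecture. Such a problem is in P when it has polymorphisms whose Shapley values are all arbitrarily small, which happens exactly when it has threshold polymorphisms of unbounded arity. In every other case it is NP-complete.

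We give a short and self-contained proof of the full theorem, with no Fourier analysis and no appeal to a sharp threshold theorem. For the algorithm, we show that small Shapley values force the switching time of a monotone function to have small variance. This takes only the Efron--Stein inequality and a short induction on subcubes. For the hardness, a coupling of random orderings shows that a random $2$-to-$1$ minor never decreases a Shapley value in expectation.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A constraint satisfaction problem (CSP) asks whether variables can be given values so that prescribed tuples of them lie in relations from a fixed list. Each CSP on a finite domain is in P or NP-complete. This was shown by Schaefer~\cite{Sch78} for two-element domains, and by Bulatov~\cite{Bul17} and Zhuk~\cite{Zhu20} in general. In a Promise CSP (PCSP), every relation comes with a relaxation, and one has to tell satisfiable instances from those that stay unsatisfiable after relaxing. The complexity of a PCSP is governed by its \emph{polymorphisms}, the functions that combine several solutions into one relaxed solution~\cite{AGH17,BG21,BBKO21}.

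Among the Boolean PCSPs that have been classified are those with symmetric relations~\cite{BG21,FKOS19} and the \emph{Ordered} ones, in which the constraint $x\le y$ is available. The second classification is due to Brakensiek, Guruswami and Sandeep~\cite{BGS23}. Its hardness part rests on the Rich $2$-to-$1$ Conjecture of Braverman, Khot and Minzer~\cite{BKM21}. The purpose of this paper is to give a simpler proof of it.

\begin{theorem}[\cite{BGS23}]
\label{thm:main}
For a Boolean Ordered template $\Gamma$, the following two conditions are equivalent.
\begin{enumerate}
\item[(a)] For each $\epsilon>0$, some polymorphism of $\Gamma$ has all its Shapley values at most $\epsilon$.
\item[(b)] The polymorphisms of $\Gamma$ include threshold functions of arbitrarily large arity.
\end{enumerate}
If they hold, then $\PCSP(\Gamma)$ is in P. If they fail and the Rich $2$-to-$1$ Conjecture is true, then $\PCSP(\Gamma)$ is NP-complete.
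\end{theorem}

We know of two earlier proofs. The algorithmic part of the original one~\cite{BGS23} invokes Kalai's theorem~\cite{Kal04} that small Shapley values imply a sharp threshold. It treats critical probabilities near $0$ or $1$ separately, using the Russo--Margulis formula, and it ends by calling the BLP+Affine algorithm~\cite{BGWZ20}. Kalai's theorem is the deep ingredient. Its proof, like that of the sharp form by Kalai and Lifshitz~\cite{KL25}, ultimately relies on Fourier analysis and hypercontractivity. The second proof is by Banakh and Michno~\cite{BM26}. They recover the dichotomy within a Fourier-analytic theory of influences under random $2$-to-$1$ minors, which also applies to unate and polynomial threshold functions.

Our proof uses none of these results. Beyond basic probability, the only fact that we take for granted is that linear programs can be solved in polynomial time. Both parts come from one experiment: turn on the inputs of a monotone function in random order, and watch when its value switches and which input is responsible.

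\paragraph{Algorithm Overview.}
Turn each input of $f$ on at an independent uniform time in $[0,1]$, and let $T_f$ be the time at which $f$ switches to $1$. If we vary the time of input $i$ alone, then $T_f$ stays in an interval, and the expected length of this interval is the Shapley value of $i$. The expected lengths therefore sum to $1$. By the Efron--Stein inequality~\cite{ES81}, the variance of $T_f$ is at most the sum of the expected \emph{squared} lengths. So it is enough to show that long intervals contribute little. A long interval exhibits a large random subcube on all of which $i$ is decisive, and an induction shows that a small family is very unlikely to contain such a subcube (Lemma~\ref{lem:subcube}). Once $T_f$ is concentrated, comparison with its typical value gives both a rounding rule for a linear program and the threshold polymorphisms.

\paragraph{Hardness Overview.}
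Let $g$ be the minor of $f$ under a random $2$-to-$1$ map $\pi$. A random ordering of the inputs of $g$ expands to a random ordering of the inputs of $f$, and $\pi$ sends the input that switches $f$ to the input that switches $g$. Hence a Shapley value $\lambda$ of $f$ yields an expected Shapley value of at least $\lambda$ in $g$ (Lemma~\ref{lem:minor}). This observation replaces the two-step minor and the second moment argument of~\cite{BGS23}, which take four lemmas and give $\Omega(\lambda^4)$. The Label Cover decoding then needs no lists of candidate labels.

\paragraph{On the origin of the ideas.}
The Shapley value criterion, the use of richness, and the extraction of threshold functions by a random minor are all from~\cite{BGS23}, whose authors credit a talk of Barto for inspiring their algorithmic result. The integral formula for the Shapley value is Owen's~\cite{Owe72}. The linear programming algorithm is the one used for majority polymorphisms in~\cite{AGH17,BG21}; see~\cite{BG19} for other thresholds. The Long Code reduction is standard~\cite{BBKO21}.

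Sharp thresholds were first derived from small influences by Russo~\cite{Rus82}. His argument predates the Fourier approach, but it assumes small influences at every bias, whereas a Shapley value is only an average over the bias. The plan of improving a variance bound through a gain on small sets goes back to Kahn, Kalai and Linial~\cite{KKL88} and Talagrand~\cite{Tal94}. Lemma~\ref{lem:subcube} is a two-sided variant of the classical inequality $\mu_{p^s}(\mathcal A)\le\mu_p(\mathcal A)^s$ for increasing families $\mathcal A$ and $s\ge 1$~\cite[Theorem~2.38]{Gri99}, and it is proved by the same kind of induction. Keevash and Long~\cite[Lemma~10]{KL17} give a related estimate for the uniform measure. What we contribute is the derivation of Kalai's theorem from this lemma (Theorem~\ref{thm:variance}) and the coupling in Lemma~\ref{lem:minor}.

\paragraph{Organization.}
Section~\ref{sec:prelims} contains the definitions. Section~\ref{sec:alg} gives the algorithm and the equivalence of (a) and (b), and Section~\ref{sec:hardness} gives the hardness.

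\section{Preliminaries}
\label{sec:prelims}

\paragraph{Notations.}
We identify a vector in $\bits^n$ with the subset of $[n]=\{1,\dots,n\}$ on which it equals $1$. A function $f:\bits^n\to\bits$ is \emph{monotone} if $S\subseteq S'$ implies $f(S)\le f(S')$. It is a \emph{threshold function} if there is an integer $\tau$ such that $f(S)=1$ exactly when $|S|\ge\tau$. As in~\cite{BGS23}, this includes the constant functions. We write $\mu_p$ for the law of a random subset that contains each element of the ground set independently with probability $p$, and $\mu_p(f)$ for the probability that $f(S)=1$ when $S\sim\mu_p$. Finally, $x_+=\max(x,0)$.

\paragraph{PCSPs and Polymorphisms.}

\begin{definition}[Boolean Ordered PCSP]
A Boolean \emph{template} $\Gamma$ is a finite set of pairs $(A,B)$ of relations on $\bits$, where $A$ and $B$ have the same arity, such that one map $h:\bits\to\bits$ sends every $A$ into its $B$. It is \emph{Ordered} if it contains the pair $(\le,\le)$.

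An instance of $\PCSP(\Gamma)$ consists of a nonempty set $V$ of variables and a list of constraints. Each constraint names a pair $(A,B)\in\Gamma$ and a tuple of variables of the matching length. An assignment $V\to\bits$ is a \emph{strong solution} if it sends each tuple into its $A$, and a \emph{weak solution} if it sends each tuple into its $B$. The task is to accept the instances with a strong solution and to reject those with no weak solution.
\end{definition}

A strong solution serves as a certificate, so $\PCSP(\Gamma)$ is always in NP.

\begin{definition}[Polymorphisms and minors]
A function $f:\bits^n\to\bits$ is a \emph{polymorphism} of $\Gamma$ if, for every $(A,B)\in\Gamma$ and every matrix whose $n$ columns belong to $A$, applying $f$ to the rows gives a tuple in $B$. The set of polymorphisms is $\Pol(\Gamma)$. The \emph{minor} of $f$ under a map $\pi:[n]\to[d]$ is the function $f^\pi:\bits^d\to\bits$ given by $f^\pi(S)=f(\pi^{-1}(S))$.
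\end{definition}

It is immediate that minors of polymorphisms are polymorphisms, and that the polymorphisms of an Ordered template are monotone.

\paragraph{Shapley value.}
Let $f:\bits^n\to\bits$ be monotone and non-constant, so that $f(\emptyset)=0$ and $f([n])=1$.

\begin{definition}[Shapley value~\cite{SS54}]
The \emph{pivot} $\piv_f(\sigma)$ of an ordering $\sigma$ of $[n]$ is the element $\sigma(j)$, where $j$ is least with $f(\{\sigma(1),\dots,\sigma(j)\})=1$. The \emph{Shapley value} of $i$ is
\[
\Phi_f(i)=\Pr[\piv_f(\sigma)=i]
\]
for a uniformly random $\sigma$. Thus $\Phi_f$ is a probability distribution on $[n]$. All Shapley values of a constant function are $0$.
\end{definition}

We also need a description in continuous time. Let $U_1,\dots,U_n$ be independent and uniform in $[0,1]$, and put
\[
S_t=\{j:U_j\le t\},\qquad T_f=\min\{t\in[0,1]:f(S_t)=1\}.
\]
Then $S_t\sim\mu_t$, and the \emph{switching time} $T_f$ satisfies $\Pr[T_f\le p]=\mu_p(f)$. The \emph{boundary} of a coordinate $i$ is the following family on the ground set $[n]\setminus\{i\}$:
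\[
\B_f(i)=\{S\subseteq[n]\setminus\{i\}: f(S)=0,\ f(S\cup\{i\})=1\}.
\]
As $f$ is monotone, any set lying between two members of $\B_f(i)$ is also a member.

\begin{proposition}
\label{prop:interval}
Let $a_i$ and $b_i$ be the values of $T_f$ when $U_i$ is replaced by $0$ and by $1$, respectively. Then:
\begin{enumerate}
\item[(i)] $a_i\le T_f\le b_i$;
\item[(ii)] a time $t\in[0,1)$ lies in $[a_i,b_i)$ if and only if $S_t\setminus\{i\}\in\B_f(i)$;
\item[(iii)] $\Phi_f(i)=\E[b_i-a_i]=\int_0^1\mu_t(\B_f(i))\,dt$.
\end{enumerate}
\end{proposition}

\begin{proof}
Increasing $U_i$ can only delay the switch, which gives (i). For (ii), note that $t\ge a_i$ means $f(S_t\cup\{i\})=1$, and $t<b_i$ means $f(S_t\setminus\{i\})=0$. For (iii), sort the coordinates by their times, which are almost surely distinct and less than $1$. This gives a uniformly random ordering in which the predecessors of $i$ form the set $S_{U_i}\setminus\{i\}$. By (ii), its pivot is $i$ exactly when $U_i\in[a_i,b_i)$. Since $U_i$ is independent of $(a_i,b_i)$, this has probability $\E[b_i-a_i]$. Integrating (ii) over $t$ and taking expectations gives the last equality.
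\end{proof}

\section{Algorithm for small Shapley values}
\label{sec:alg}

We first show that small Shapley values make the switching time concentrated. The threshold polymorphisms and the algorithm will both follow from this. We start with the Efron--Stein inequality and its usual proof.

\begin{lemma}[\cite{ES81}]
\label{lem:es}
Let $T$ be a bounded function of the independent variables $U_1,\dots,U_n$, and let $\E_i$ denote averaging over $U_i$ alone. Then $\Var T\le\sum_i\E[(T-\E_iT)^2]$.
\end{lemma}

\begin{proof}
The martingale differences $D_i=\E[T\mid U_1,\dots,U_i]-\E[T\mid U_1,\dots,U_{i-1}]$ are orthogonal and sum to $T-\E T$, so $\Var T=\sum_i\E[D_i^2]$. By independence, $D_i=\E[T-\E_iT\mid U_1,\dots,U_i]$. Now apply Jensen's inequality.
\end{proof}

The next lemma says that a small family is much less likely to contain a random subcube than a random point.

\begin{lemma}
\label{lem:subcube}
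Let $0<\eta\le p\le1-\eta$, and let $\C=\{S: S_{p-\eta}\subseteq S\subseteq S_{p+\eta}\}$. For every family $\B$ of subsets of $[n]$,
\[
\Pr[\C\subseteq\B]\le\mu_p(\B)^{1+\eta}.
\]
\end{lemma}

\begin{proof}
In the subcube $\C$, each coordinate is independently fixed to $1$ with probability $p-\eta$, fixed to $0$ with probability $1-p-\eta$, and free otherwise. Put $s=1+\eta$ and use induction on $n$. For $n=0$, the two sides are both $0$ or both $1$.

For $n\ge1$, split $\B$ into two families on $[n-1]$ according to the value of the last coordinate. Let $\alpha\le\beta$ be the $\mu_p$-measures of these two sections, and let $w\in\{p,1-p\}$ be the $\mu_p$-probability of the value that gives the larger section (break a tie arbitrarily). Then $\mu_p(\B)=\alpha+w(\beta-\alpha)$.

With probability $w-\eta$, the last coordinate of $\C$ is fixed to that value. In this case $\C\subseteq\B$ requires the subcube on $[n-1]$ to lie in the larger section. In all other cases it requires that subcube to lie in the smaller section. Therefore
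\begin{align*}
\Pr[\C\subseteq\B]
&\le\alpha^s+(w-\eta)(\beta^s-\alpha^s)\\
&\le\alpha^s+(w\beta)^s-(w\alpha)^s\\
&\le\bigl(\alpha+w(\beta-\alpha)\bigr)^s.
\end{align*}
The first line is the induction hypothesis. The second uses Bernoulli's inequality, $w^s\ge1+s(w-1)\ge w-\eta$. The third holds because the increment of the convex function $x^s$ over $[w\alpha,w\beta]$ can only grow when this interval is shifted to the right so that it starts at $\alpha$.
\end{proof}

\begin{theorem}
\label{thm:variance}
Let $f$ be monotone and non-constant, with $\Phi_f(i)\le\delta$ for all $i$. For every $0<\eta<\frac14$,
\[
\Var T_f\le\eta+\frac{\delta^\eta}{16\eta^2}.
\]
In particular, $\Var T_f\to0$ as $\delta\to0$, uniformly in $f$ and in its arity.
\end{theorem}

\begin{proof}
Let $\ell_i=b_i-a_i$. When all times except $U_i$ are fixed, $T_f$ lies in an interval of length $\ell_i$ by Proposition~\ref{prop:interval}(i), so its variance over $U_i$ is at most $\ell_i^2/4$. Since $0\le\ell_i\le1$, we have $\ell_i^2\le4\eta\ell_i+(\ell_i-4\eta)_+$. Moreover, $\sum_i\E\ell_i=\sum_i\Phi_f(i)=1$. Lemma~\ref{lem:es} thus gives
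\begin{equation}
\label{eq:var}
\Var T_f\le\frac14\sum_i\E[\ell_i^2]\le\eta+\frac14\sum_i\E[(\ell_i-4\eta)_+].
\end{equation}

Fix $i$ and $t\in[2\eta,1-2\eta]$, and let $E_t$ be the event that $[t-2\eta,t+2\eta]\subseteq[a_i,b_i)$. By Proposition~\ref{prop:interval}(iii) and averaging, some $p\in[t-\eta,t+\eta]$ has $\mu_p(\B_f(i))\le\Phi_f(i)/(2\eta)$. If $E_t$ occurs, then both $p-\eta$ and $p+\eta$ lie in $[a_i,b_i)$. By Proposition~\ref{prop:interval}(ii), the family $\B_f(i)$ then contains $S_{p-\eta}\setminus\{i\}$ and $S_{p+\eta}\setminus\{i\}$, and hence every set between them. Lemma~\ref{lem:subcube}, on the ground set $[n]\setminus\{i\}$, shows that
\[
\Pr[E_t]\le\left(\frac{\Phi_f(i)}{2\eta}\right)^{1+\eta}\le\frac{\delta^\eta}{4\eta^2}\,\Phi_f(i).
\]
The set of $t$ for which $E_t$ occurs has length exactly $(\ell_i-4\eta)_+$. Hence
\[
\E[(\ell_i-4\eta)_+]=\int_{2\eta}^{1-2\eta}\Pr[E_t]\,dt\le\frac{\delta^\eta}{4\eta^2}\,\Phi_f(i).
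\]
Summing over $i$ in~\eqref{eq:var} proves the bound. For the last assertion, let $\delta\to0$ and then $\eta\to0$.
\end{proof}

Theorem~\ref{thm:variance} does not give the optimal threshold width found in~\cite{KL25}, but we need only the following qualitative consequence.

\begin{corollary}
\label{cor:limit}
Suppose that a Boolean Ordered template $\Gamma$ satisfies condition (a) of Theorem~\ref{thm:main}. Then there are polymorphisms $f_1,f_2,\dots$ and a number $\theta\in(0,1)$ such that
\[
r(p):=\lim_{m\to\infty}\mu_p(f_m)
\]
exists and belongs to $\bits$ for every $p\in[0,1]\setminus\{\theta\}$. The function $r$ is non-decreasing.
\end{corollary}

\begin{proof}
If $\Gamma$ has a constant polymorphism, use it for every $f_m$ and take any $\theta$. Otherwise, choose polymorphisms $f_m$ whose largest Shapley values tend to $0$, and pass to a subsequence along which $\E T_{f_m}$ tends to some $c\in[0,1]$. By Theorem~\ref{thm:variance} and Chebyshev's inequality, $\mu_p(f_m)=\Pr[T_{f_m}\le p]$ tends to $0$ for $p<c$ and to $1$ for $p>c$. Also, $\mu_0(f_m)=0$ and $\mu_1(f_m)=1$ for all $m$. So we can take $\theta=c$ if $0<c<1$, and any $\theta$ otherwise.
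\end{proof}

In the next two proofs, $f_m$, $\theta$ and $r$ are as in Corollary~\ref{cor:limit}, and $n_m$ is the arity of $f_m$.

\begin{lemma}
\label{lem:equiv}
Conditions (a) and (b) of Theorem~\ref{thm:main} are equivalent.
\end{lemma}

\begin{proof}
The Shapley values of a threshold function of arity $d$ are equal by symmetry, so they are at most $1/d$. Thus (b) implies (a).

Assume (a), and fix a positive integer $d$ with $\theta d\notin\mathbb Z$. As $0<\theta<1$, at least one of any two consecutive integers qualifies. Choose a map $\pi:[n_m]\to[d]$ uniformly at random. For each $S\subseteq[d]$, the set $\pi^{-1}(S)$ has law $\mu_{|S|/d}$, so $f_m^\pi(S)=r(|S|/d)$ with probability tending to $1$ as $m\to\infty$. By a union bound, for large $m$ some $\pi$ achieves this for all $2^d$ sets $S$. The threshold function $S\mapsto r(|S|/d)$ is then a minor of $f_m$, and so it is a polymorphism.
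\end{proof}

\begin{theorem}
\label{thm:alg}
If a Boolean Ordered template $\Gamma$ satisfies condition (a), then $\PCSP(\Gamma)$ is in P.
\end{theorem}

\begin{proof}
Given an instance, let $K$ be the polytope of all $x\in[0,1]^V$ such that $(x_{v_1},\dots,x_{v_k})\in\conv(A)$ for every constraint with tuple $(v_1,\dots,v_k)$ and pair $(A,B)$. The algorithm accepts if and only if, for every $v\in V$, some point $y^v\in K$ has its $v$-th coordinate in $\bits$. This amounts to solving $2|V|$ linear programs of polynomial size. A strong solution is a Boolean point of $K$, so every instance that has one is accepted.

Conversely, suppose that the algorithm accepts. Let $x$ be a convex combination of the points $y^v$, with weights drawn uniformly from the simplex. For each $v$, the difference $x_v-\theta$ is an affine function of the weights, and it is nonzero when all the weight is on $y^v$. It is therefore almost surely nonzero. So we may fix $x\in K$ with $x_v\ne\theta$ for all $v$.

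We claim that $v\mapsto r(x_v)$ is a weak solution. Consider a constraint with tuple $(v_1,\dots,v_k)$ and pair $(A,B)$, and take a distribution on $A$ with mean $(x_{v_1},\dots,x_{v_k})$. Draw the $n_m$ columns of a matrix independently from this distribution. Applying $f_m$ to the rows always gives a tuple in $B$. Row $j$ has law $\mu_p$ with $p=x_{v_j}$, so by a union bound this tuple equals $(r(x_{v_1}),\dots,r(x_{v_k}))$ with probability tending to $1$. Hence $(r(x_{v_1}),\dots,r(x_{v_k}))\in B$.
\end{proof}

\section{Hardness under the Rich 2-to-1 Conjecture}
\label{sec:hardness}

We now compare the Shapley values of a function with those of a random $2$-to-$1$ minor, and then insert the comparison into the usual reduction.

\subsection{Pivots under a random 2-to-1 minor}

A map $\pi:[2n]\to[n]$ is \emph{$2$-to-$1$} if every element of $[n]$ has exactly two preimages.

\begin{lemma}
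\label{lem:minor}
Let $f:\bits^{2n}\to\bits$ be monotone and non-constant, and let $\pi:[2n]\to[n]$ be a uniformly random $2$-to-$1$ map. For every $i\in[2n]$,
\[
\E_\pi\bigl[\Phi_{f^\pi}(\pi(i))\bigr]\ge\Phi_f(i).
\]
\end{lemma}

\begin{proof}
Let $\rho$ be a uniformly random ordering of $[n]$, independent of $\pi$. List the pairs
\[
\pi^{-1}(\rho(1)),\ \pi^{-1}(\rho(2)),\ \dots,\ \pi^{-1}(\rho(n)),
\]
and order each pair by an independent fair coin. This gives an ordering $\sigma$ of $[2n]$. It is uniformly distributed, since for a fixed $\rho$ each ordering arises from exactly one choice of $\pi$ and the coins.

The value of $f^\pi$ on the first $j$ elements of $\rho$ is the value of $f$ on the first $2j$ elements of $\sigma$. So if $f^\pi$ switches at step $j$, then $f$ switches at step $2j-1$ or $2j$. In other words, $\piv_{f^\pi}(\rho)=\pi(\piv_f(\sigma))$. It follows that
\[
\Phi_f(i)=\Pr[\piv_f(\sigma)=i]\le\Pr[\piv_{f^\pi}(\rho)=\pi(i)]=\E_\pi\bigl[\Phi_{f^\pi}(\pi(i))\bigr].\qedhere
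\]
\end{proof}

\subsection{Reduction}

\begin{definition}[Rich $2$-to-$1$ Label Cover]
An instance with parameter $n$ is a bipartite graph $(L\cup R,E)$ with a $2$-to-$1$ map $\pi_e:[2n]\to[n]$ on each edge. A \emph{labeling} gives each vertex $w$ a label $i_w\in\Sigma_w$, where $\Sigma_w=[2n]$ for $w\in L$ and $\Sigma_w=[n]$ for $w\in R$. It \emph{satisfies} an edge $e=(u,v)\in L\times R$ if $\pi_e(i_u)=i_v$. The instance is \emph{rich} if, for each $u\in L$, the map on a uniformly random edge at $u$ is a uniformly random $2$-to-$1$ map.
\end{definition}

\begin{conjecture}[Rich $2$-to-$1$ Conjecture~\cite{BKM21}]
\label{conj:rich}
For each $\epsilon>0$ there is an $n$ for which the following problem is NP-hard: given a rich instance with parameter $n$, accept if some labeling satisfies all edges, and reject if every labeling satisfies at most an $\epsilon$ fraction of them.
\end{conjecture}

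\begin{theorem}
\label{thm:hard}
Let $\Gamma$ be a Boolean Ordered template and let $\lambda>0$. Suppose that every polymorphism of $\Gamma$ has a coordinate of Shapley value at least $\lambda$. Under Conjecture~\ref{conj:rich}, $\PCSP(\Gamma)$ is NP-hard.
\end{theorem}

\begin{proof}
We reduce from the problem in Conjecture~\ref{conj:rich} with $\epsilon=\lambda/2$. Create a variable $(w,S)$ for each vertex $w$ and each $S\subseteq\Sigma_w$. An assignment is then a collection of functions $f_w:\bits^{\Sigma_w}\to\bits$. We impose the following constraints.
\begin{enumerate}
\item For each vertex $w$, each $(A,B)\in\Gamma$, and each matrix with $|\Sigma_w|$ columns, all in $A$, apply $(A,B)$ to $((w,X_1),\dots,(w,X_k))$, where $X_1,\dots,X_k$ are the rows of the matrix.
\item For each edge $e=(u,v)$ and each $S\subseteq[n]$, force $(v,S)$ and $(u,\pi_e^{-1}(S))$ to be equal by applying $\le$ in both directions.
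\end{enumerate}
Since $n$ and $\Gamma$ are fixed, the construction takes polynomial time.

\paragraph{Completeness.}
Given a labeling that satisfies every edge, set $f_w(S)=1$ if and only if $i_w\in S$. A constraint of the first kind receives column $i_w$ of its matrix, which is in $A$. The constraints of the second kind hold because $\pi_e(i_u)=i_v$. So this is a strong solution.

\paragraph{Soundness.}
In a weak solution, each $f_w$ is a polymorphism, and $f_v=f_u^{\pi_e}$ for every edge $e=(u,v)$. In particular, each $f_w$ is monotone, and it is non-constant because it has a positive Shapley value. Label each $u\in L$ with a coordinate $i_u$ such that $\Phi_{f_u}(i_u)\ge\lambda$. Label each $v\in R$ at random according to the distribution $\Phi_{f_v}$. An edge $e=(u,v)$ is then satisfied with probability
\[
\Phi_{f_v}(\pi_e(i_u))=\Phi_{f_u^{\pi_e}}(\pi_e(i_u)).
\]
By richness and Lemma~\ref{lem:minor}, the average of this probability over the edges at any fixed $u$ is at least $\lambda$. So some labeling satisfies at least a $\lambda$ fraction of all edges, and $\lambda>\epsilon$.
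\end{proof}

If condition (a) fails, then the hypothesis of Theorem~\ref{thm:hard} holds for some $\lambda>0$. Lemma~\ref{lem:equiv}, Theorem~\ref{thm:alg} and Theorem~\ref{thm:hard} together prove Theorem~\ref{thm:main}.

\begin{thebibliography}{99}
\small

\bibitem{AGH17}
P.~Austrin, V.~Guruswami and J.~H{\aa}stad.
$(2+\varepsilon)$-Sat is NP-hard.
\emph{SIAM J. Comput.} 46(5), 2017.

\bibitem{BM26}
D.~Banakh and K.~Michno.
Boolean PCSPs through the lens of Fourier analysis.
arXiv:2604.22742, 2026.

\bibitem{BBKO21}
L.~Barto, J.~Bul\'in, A.~Krokhin and J.~Opr\v{s}al.
Algebraic approach to promise constraint satisfaction.
\emph{J. ACM} 68(4), 2021.

\bibitem{BG19}
J.~Brakensiek and V.~Guruswami.
An algorithmic blend of LPs and ring equations for promise CSPs.
\emph{SODA}, 2019. arXiv:1807.05194.

\bibitem{BG21}
J.~Brakensiek and V.~Guruswami.
Promise constraint satisfaction: algebraic structure and a symmetric Boolean dichotomy.
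\emph{SIAM J. Comput.} 50(6), 2021.

\bibitem{BGS23}
J.~Brakensiek, V.~Guruswami and S.~Sandeep.
Conditional dichotomy of Boolean ordered promise CSPs.
\emph{TheoretiCS} 2, Article~2, 2023. arXiv:2102.11854.

\bibitem{BGWZ20}
J.~Brakensiek, V.~Guruswami, M.~Wrochna and S.~\v{Z}ivn\'y.
The power of the combined basic linear programming and affine relaxation for promise constraint satisfaction problems.
\emph{SIAM J. Comput.} 49(6), 2020.

\bibitem{BKM21}
M.~Braverman, S.~Khot and D.~Minzer.
On rich $2$-to-$1$ games.
\emph{ITCS}, 2021.

\bibitem{Bul17}
A.~Bulatov.
A dichotomy theorem for nonuniform CSPs.
\emph{FOCS}, 2017.

\bibitem{ES81}
B.~Efron and C.~Stein.
The jackknife estimate of variance.
\emph{Ann. Statist.} 9(3), 1981.

\bibitem{FKOS19}
M.~Ficak, M.~Kozik, M.~Ol\v{s}\'ak and S.~Stankiewicz.
Dichotomy for symmetric Boolean PCSPs.
\emph{ICALP}, 2019.

\bibitem{Gri99}
G.~Grimmett.
\emph{Percolation}, second edition. Springer, 1999.

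\bibitem{KKL88}
J.~Kahn, G.~Kalai and N.~Linial.
The influence of variables on Boolean functions.
\emph{FOCS}, 1988.

\bibitem{Kal04}
G.~Kalai.
Social indeterminacy.
\emph{Econometrica} 72:1565--1581, 2004.

\bibitem{KL25}
G.~Kalai and N.~Lifshitz.
On Shapley values and threshold intervals.
arXiv:2502.05990, 2025.

\bibitem{KL17}
P.~Keevash and E.~Long.
A stability result for the cube edge isoperimetric inequality.
arXiv:1703.10122, 2017.

\bibitem{Owe72}
G.~Owen.
Multilinear extensions of games.
\emph{Management Science} 18(5), 1972.

\bibitem{Rus82}
L.~Russo.
An approximate zero-one law.
\emph{Z. Wahrsch. Verw. Gebiete} 61:129--139, 1982.

\bibitem{Sch78}
T.~Schaefer.
The complexity of satisfiability problems.
\emph{STOC}, 1978.

\bibitem{SS54}
L.~Shapley and M.~Shubik.
A method for evaluating the distribution of power in a committee system.
\emph{Amer. Political Science Review} 48:787--792, 1954.

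\bibitem{Tal94}
M.~Talagrand.
On Russo's approximate zero-one law.
\emph{Ann. Probab.} 22:1576--1587, 1994.

\bibitem{Zhu20}
D.~Zhuk.
A proof of the CSP dichotomy conjecture.
\emph{J. ACM} 67(5), 2020.

\end{thebibliography}

\end{document}
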